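# Classifying spaces for commutativity and nilpotency: universality, undecidability and contractibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B(2,G)\subset B(3,G)\subset\cdots\subset BG$ be the filtration of Adem, Cohen and Torres-Giese. For every $q\ge2$, prime $p$ and finite connected complex $X$, we construct a finite $p$-group $G$ such that $B(q,G)$ has a covering space homotopy equivalent to a wedge of copies of $X$. It follows that asphericity of $B(q,G)$ is undecidable for finite groups. We also prove that every group embeds in a simple group $G$ for which $B(3,G)\to BG$ is a homotopy equivalence. Finally, we answer three questions of Gritschacher and Villarreal on the connectivity of coset posets of nilpotent subgroups.

## 1. Introduction

All groups are discrete. Write $\gamma_qG$ for the $q$-th term of the lower central series, so that $G$ has class $<q$ when $\gamma_qG=1$. For $q\geq2$, Adem, Cohen and Torres-Giese [ACT] introduced the space
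$$B(q,G)=\bigcup_{H\le G,\ \gamma_qH=1}BH\ \subset\ BG .$$
Its fundamental group is the colimit $G(q)$ of the subgroups of class $<q$. Its preimage $E(q,G)\subset EG$ is a connected covering space with fundamental group $\ker(G(q)\to G)$, and is the homotopy fibre of $B(q,G)\to BG$. We address two basic problems about these spaces.

### Which homotopy types occur for finite groups?

It was asked in [ACT] whether $B(q,G)$ is aspherical for every finite $G$. Okay [O1] showed that extraspecial $2$-groups of order at least $32$ are counterexamples for $q=2$. He found further counterexamples in [O2]. In [O3] he proved that the universal cover of $B(2,G)$ is a wedge of spheres, up to homotopy, when $G$ is extraspecial. Gritschacher and Villarreal [GV] gave counterexamples for $q=3$.

These results concern particular families of groups. We show that every finite complex occurs, in the following sense.

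**Theorem A.** *Let $p$ be a prime, $q\ge2$, and $X$ a finite connected simplicial complex. One can algorithmically construct a finite $p$-group $G$ of class at most $q$ such that $E(q,G)$, and hence $B(q,G)$, has a covering space homotopy equivalent to $\bigvee_{\mathbb N}X$.*

**Corollary B.** *Fix a prime $p$ and $q\ge2$.*

1. *No algorithm decides, from the multiplication table of a finite $p$-group $G$ of class at most $q$, whether $B(q,G)$ is aspherical. The tables for which it is aspherical are not even recursively enumerable.*
2. *There is a finite $p$-group $G$ such that $G(q)$ contains every finitely presented group. In particular, $G(q)$ has unsolvable word problem.*

So the finite groups for which the question of [ACT] has a positive answer admit no effective classification.

### Does the filtration detect nilpotency?

If $G$ has class $<q$, then $E(q,G)$ is contractible. For $q=2$ there is a strong converse: if $E(2,G)$ is simply connected, then $G$ is abelian [O2, AV]. An analogue holds for compact Lie groups [AGV].

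Okay [O2, Conjecture 2.1] conjectured that simple connectivity of $E(q,G)$ forces class $<q$ for every $q$. Gritschacher and Villarreal disproved this and proposed higher connectivity as the right hypothesis. In support, they proved that $E(3,G)$ is not $2$-connected if $G$ has class $3$ and $\gamma_3G$ has exponent $3$. They asked three questions [GV, §1], given here in our indexing.

* **Q1.** If $G$ is a $3$-group of class $\le3$ and $E(3,G)$ is simply connected, is $G$ a $2$-Engel group?
* **Q2.** If $G$ has class $\le q$ and $E(q,G)$ is $(q-1)$-connected, does $G$ have class $<q$?
* **Q3.** If $G$ is finite and $E(q,G)$ is contractible for some $q\ge 3$, is $G$ nilpotent?

We show that for $q\ge 3$ even contractibility places no restriction on the subgroups of $G$. A group $G$ is *algebraically closed* if every finite system of equations over $G$ that is solvable in some overgroup is solvable in $G$.

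**Theorem C.** *If $G$ is algebraically closed, then $E(q,G)$ is contractible for all $q\ge3$. Consequently every group embeds in a simple group $G$, countable if the given group is countable, for which all the inclusions*
$$B(3,G)\subset B(4,G)\subset\cdots\subset BG$$
*are homotopy equivalences.*

For finite groups, contractibility does detect the class, but no fixed degree of connectivity does.

**Theorem D.**

1. *Let $q\ge3$, let $p$ be a prime not dividing $q$, and let $n\ge0$. There is a finite $p$-group $G$ of class exactly $q$ such that $E(q,G)$ is $n$-connected. Any sufficiently large central power of the unitriangular group $UT_{q+1}(\mathbb F_p)$ has this property.*
2. *There is a finite $3$-group $G$ of class $3$ which is not $2$-Engel and for which $E(3,G)$ is simply connected.*
3. *Let $G$ be finite and $q\ge 2$. If $E(q,G)$ is simply connected, then $G$ is nilpotent. If it is contractible, then $G$ has class $<q$.*

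Thus the answers to Q1, Q2 and Q3 are no, no (for every $q\geq 3$), and yes. The result of [GV] quoted above shows that the condition $p\nmid q$ cannot be dropped from the last sentence of (1).

## 2. Conventions

Commutators $[g_1,\dots,g_q]$ are left-normed, with $[g,h]=g^{-1}h^{-1}gh$. A group has class $<q$ if and only if these commutators vanish on a generating set. In a group of class $\le q$, the $q$-fold commutator induces a multilinear map on the abelianization.

Let $R=R_0\oplus\dots\oplus R_q$ be a graded ring and $J$ its ideal of positive degree. Then $1+J$ is a group of class $\le q$, and taking the linear term is a homomorphism $\pi:1+J\to R_1$. With Lie brackets on the right,
$$[g_1,\dots,g_q]=1+[\pi g_1,\dots,\pi g_q]. \tag{1}$$

Let $\Delta_q(G)$ be the simplicial complex with vertex set $G$ whose simplices are the finite nonempty sets $\sigma$ such that $\langle g^{-1}h:g,h\in\sigma\rangle$ has class $<q$. Equivalently, $\sigma$ lies in a coset of a subgroup of class $<q$. Both $\Delta_q(G)$ and the poset of these cosets are homotopy equivalent to $E(q,G)$; see [AH, §1] and [GV, §2].

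Two maps $f,f'$ from the vertices of a complex $K$ to those of a complex $\Delta$ are *contiguous* if $f(\sigma)\cup f'(\sigma)$ is a simplex for every $\sigma\in K$. They are then simplicial and homotopic. Topological statements about posets refer to their order complexes.

## 3. Universality

The group $G$ will be a finite analogue of a Bestvina–Brady group [BB]. Lemma 3.2 is modelled on Servatius's centralizer theorem [Sv], and §3.3 adapts Davis's chamber-by-chamber argument [D].

### 3.1 The group

We may assume that $X$ has an edge. Let $\Pi$ be its poset of nonempty simplices. A nonempty subset of $\Pi$ with an upper bound has a least upper bound, and dually.

Let $R$ be the quotient of the free associative algebra $\mathbb F_p\langle x_s:s\in\Pi\rangle$ by all monomials of degree $>q$ and by the relations $x_sx_t=x_tx_s$ for comparable $s,t$. Put $V=R_1=\mathbb F_p^{\Pi}$. Let $\varepsilon:V\to\mathbb F_p$ be the sum of the coordinates, and let $V^0=\ker\varepsilon$. Define
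$$G=\pi^{-1}(V^0)\le 1+J .$$
This is a finite $p$-group of class $\le q$, and its multiplication table is computable from $X$.

Call a subspace $M\le V$ *isotropic* if $u_sv_t=u_tv_s$ for all $u,v\in M$ and all incomparable $s,t\in\Pi$.

**Lemma 3.1.** *A subgroup $H\le 1+J$ has class $<q$ if and only if $\pi(H)$ is isotropic.*

*Proof.* Elements of an isotropic subspace commute in $R$, so (1) gives one direction. Conversely, suppose $u,v\in\pi(H)$ and $u_sv_t\ne u_tv_s$ with $s,t$ incomparable. Killing the other variables maps $R$ onto the truncated free algebra on $x_s,x_t$. The images of $u,v$ are free generators of this truncated algebra. The monomial $uv^{q-1}$ has coefficient $1$ in $[u,v,\dots,v]$, so $\gamma_qH\ne1$ by (1). ∎

The *incomparability graph* of $\Pi$ joins each pair of incomparable elements. Suppose $S$ is connected in this graph and $t\notin S$ is comparable with every element of $S$. Then $t$ lies above all of $S$ or below all of $S$, since two incomparable elements cannot lie on opposite sides of $t$. It follows that the components of any subset of $\Pi$ can be ordered as $S_1<\dots<S_k$, elementwise.

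Call a line in $V$ *pure* if its support is connected in the incomparability graph. Let $Q$ be the set of pure lines, ordered by $\ell<\ell'$ when $\operatorname{supp}\ell<\operatorname{supp}\ell'$ elementwise. The coordinate lines identify $\Pi$ with a subposet of $Q$. For a chain $c\subset Q$, possibly empty, put $L_c=\bigoplus_{\ell\in c}\ell\le V$.

**Lemma 3.2.** *We have $L_c\cap L_{c'}=L_{c\cap c'}$. A subspace is isotropic if and only if it lies in some $L_c$.*

*Proof.* Decomposing a vector $v$ along the components of its support gives a chain $c(v)$, and $v\in L_c$ exactly when $c(v)\subset c$. This proves the first statement.

Each $L_c$ is isotropic, because two incomparable elements of its support belong to the support of the same line. Conversely, let $M$ be isotropic, and let $S$ be the set of coordinates that do not vanish identically on $M$. Incomparable elements of $S$ give proportional functionals on $M$. Hence $M$ projects, on each component of $S$, to a line with that component as its support. These lines form a chain $c$ with $M\le L_c$. ∎

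Call $\ell\in Q$ *isolated* if it is comparable with no other element of $Q$.

**Lemma 3.3.** *If $\ell\in Q\setminus\Pi$ is not isolated, there is $s(\ell)\in\Pi$ which is comparable with $\ell$ and with every element comparable with $\ell$.*

*Proof.* A connected support with at least two elements has neither a maximum nor a minimum. Since $\ell$ is not isolated, its support has an upper or a lower bound. By symmetry assume the former, and let $s$ be the least upper bound. Then $s\notin\operatorname{supp}\ell$, so $\ell<s$.

If $\ell'<\ell$, then $\ell'<s$. If $\ell'>\ell$, then every element of $\operatorname{supp}\ell'$ is $\ge s$. So either $\ell'>s$, or $s$ is the minimum of $\operatorname{supp}\ell'$, in which case $\ell'=s$. ∎

Call $\ell\in Q$ *living* if $\varepsilon(\ell)\ne0$. Call a chain *living* if it contains a living line. All elements of $\Pi$ are living.

**Lemma 3.4.**

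1. *The poset of living chains is homotopy equivalent to the disjoint union of $X$ and a finite discrete set.*
2. *For every chain $d$, the poset of living chains meeting $d$ is empty or contractible.*

*Proof.* (1) Let $Q^+$ be the poset of living lines. The map $c\mapsto c\cap Q^+$ deformation retracts our poset onto the barycentric subdivision of $Q^+$. Delete from $Q^+\setminus\Pi$, one at a time, the elements that are not isolated in $Q$. By Lemma 3.3 each has a cone as its link when deleted, so the homotopy type is unchanged. What remains is $\Pi$ together with isolated points.

(2) The poset is empty if $d$ is empty or consists of one isolated non-living line. Otherwise, cover it by the subposets $\{c\text{ living}:\ell\in c\}$ for $\ell\in d$. Their intersections are the posets $\{c\text{ living}:c\supset d'\}$ for $\emptyset\ne d'\subset d$.

If $d'$ is living, it is the least element of this intersection. If not, choose $\ell\in d'$. Then Lemma 3.3 applies to $\ell$, and
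$$c\ \subset\ c\cup\{s(\ell)\}\ \supset\ d'\cup\{s(\ell)\}$$
contracts the intersection. The nerve theorem finishes the proof. ∎

### 3.2 A covering space

Let $\overline{\mathcal C}$ be the poset of those cosets $v+L_c$ in $V$ that meet $V^0$. Cover it by the subposets $\{C:\pi(g)\in C\}$ for $g\in G$. By Lemma 3.2, every nonempty intersection of these has a least element. By Lemmas 3.1 and 3.2, the nerve of this cover is $\Delta_q(G)$. Therefore
$$\overline{\mathcal C}\simeq E(q,G).$$

Let $W$ be the graph product of the groups $\ell\cong\mathbb Z/p$, $\ell\in Q$, in which comparable lines commute. Each $L_c$ is naturally a subgroup of $W$, and the natural surjection $\rho:W\to V$ is the identity on it. Put $W^0=\rho^{-1}(V^0)$. Let $\mathcal C$ be the poset of those cosets $wL_c$ in $W$ that meet $W^0$.

In either poset, a simplex consists of a flag $c_0\subset\dots\subset c_k$ together with an allowed coset of $L_{c_0}$. The group $\ker\rho$ acts freely on $W/L_{c_0}$ with quotient $V/L_{c_0}$, and a coset meets $W^0$ exactly when its image meets $V^0$. Hence $\mathcal C\to\overline{\mathcal C}$ is a covering map of order complexes.

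### 3.3 Proof of Theorem A

For $w\in W$, define the *chamber* $\mathcal C_w=\{C\in\mathcal C:w\in C\}$. The chambers cover the order complex of $\mathcal C$. We identify $wL_c$ with $c$.

* If $w\in W^0$, then $\mathcal C_w$ is the poset of all chains, including the empty one. It is contractible.
* If $w\notin W^0$, then $\mathcal C_w$ is the poset of living chains. By Lemma 3.4(1), it is equivalent to $X$ together with isolated points.

We use the normal form theorem for graph products [Gr]: reduced words for the same element differ by interchanges of adjacent commuting syllables. Let $d(w)$ be the set of $\ell\in Q$ such that some reduced word for $w$ ends in a syllable from $\ell$. The theorem has the following standard consequences. The set $d(w)$ is a chain. Each coset $wL_c$ has a unique element of least syllable length, and this element is $w$ exactly when $c\cap d(w)=\emptyset$.

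Enumerate $W$ in order of nondecreasing length, and add the chambers in this order. Then $\mathcal C_w$ meets the union of its predecessors in the order complex of
$$\{c\in\mathcal C_w:\ c\cap d(w)\ne\emptyset\}.$$
This poset is empty or contractible. For $w\notin W^0$, that is Lemma 3.4(2). For $w\in W^0$, the map $c\mapsto c\cap d(w)$ deformation retracts it onto the poset of nonempty subsets of $d(w)$.

Up to homotopy, each step is therefore a disjoint union or a one-point union. So each component of $\mathcal C$ is homotopy equivalent to a wedge of the copies of $X$ that the chambers contribute to it.

Finally, let $W_\Pi\le W$ be generated by the lines in $\Pi$. It is infinite, because $\Pi$ contains incomparable elements. Within a chamber $\mathcal C_w$, the vertices $wL_{\{s\}}$, $s\in\Pi$, lie in one component, which is the copy of $X$ when $w\notin W^0$. If $a$ belongs to the line $s$, then $\mathcal C_w$ and $\mathcal C_{wa}$ share the vertex $wL_{\{s\}}$. Hence the infinitely many copies of $X$ indexed by $W_\Pi\setminus W^0$ lie in one component of $\mathcal C$. This component gives the required covering space. ∎

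### 3.4 Proof of Corollary B

(1) By Theorem A, $B(q,G)$ is aspherical if and only if $X$ is. Collins and Miller [CM] constructed a finite aspherical $2$-complex $Y$ whose fundamental group has unsolvable word problem. This group is torsion-free, since $Y$ is aspherical and finite-dimensional.

Given a word $w$, form $X_w$ by attaching a torus $S^1\times S^1$ to $Y$ along $S^1\times\{1\}$ via the loop $w$. A simplicial model of $X_w$ is computable from $w$. If $w\ne1$ in $\pi_1Y$, then $X_w$ is a graph of aspherical spaces with $\pi_1$-injective attaching maps, so it is aspherical. If $w=1$, then $X_w\simeq Y\vee S^1\vee S^2$, which is not aspherical. The set of words with $w\neq1$ is not recursively enumerable, and (1) follows.

(2) By Higman [Hi], some finitely presented group contains every finitely presented group. Choose $X$ with this fundamental group. By Theorem A, $\pi_1X$ embeds in $\pi_1B(q,G)=G(q)$. ∎

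## 4. Contractibility

Fix $q\ge3$. We attach a universal group to each finite complex and show, by a descent argument on Bass–Serre trees, that for flag complexes it embeds in the universal group of the cone.

### 4.1 Universal groups

Let $K$ be a finite simplicial complex with vertex set $S$. For $\sigma\subset S$, let $D(\sigma)$ be the subgroup of the free group on $S$ generated by the elements $u^{-1}v$ with $u,v\in\sigma$. For any $w\in\sigma$, it is free on the elements $w^{-1}v$ with $v\in\sigma\setminus\{w\}$. Define
$$\Gamma(K)=D(S)\big/\langle\!\langle\,\gamma_qD(\sigma):\sigma\in K\,\rangle\!\rangle .$$
This is functorial for simplicial maps. A simplicial map $f:K\to\Delta_q(G)$ induces a homomorphism
$$f_*:\Gamma(K)\to G,\qquad u^{-1}v\mapsto f(u)^{-1}f(v).$$

Let $\Delta^n$ be the simplex on new vertices $t_0,\dots,t_n$. Put $\Gamma^n(K)=\Gamma(K*\Delta^n)$, where $*$ is the join and $K$ may be empty. If $K'$ is a full subcomplex of $K$, then $\Gamma^n(K')\to\Gamma^n(K)$ is injective: sending the other vertices of $K$ to $t_0$ gives a retraction.

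Write $[n]=\{0,\dots,n\}$. Every function $[m]\to[n]$ induces a homomorphism $\Gamma^m(K)\to\Gamma^n(K)$. For $g\in\Gamma^0(K)$, write $g_i$ for its image under $t_0\mapsto t_i$. For $z\in\Gamma^1(K)$, write $z_{ij}$ for its image under $(t_0,t_1)\mapsto(t_i,t_j)$. Call $z$ a *cocycle* if $z_{01}z_{12}=z_{02}$ in $\Gamma^2(K)$. Put
$$H(K)=\{g\in\Gamma^0(K):g_0=g_1\text{ in }\Gamma^1(K)\}.$$
The natural map $\iota:\Gamma(K)\to\Gamma^0(K)$ takes values in $H(K)$.

**Proposition 4.1.** *Let $K$ be a finite nonempty flag complex.*

*(a) Every cocycle has the form $g_0g_1^{-1}$ with $g\in\Gamma^0(K)$.*

*(b) The map $\iota$ is an isomorphism onto $H(K)$. In particular, it is injective.*

*Proof.* We use induction on the number of vertices.

**Simplices.** Suppose $K$ is a simplex, and choose a vertex $w$. Substituting $w$ for any $t_i$ is a simplicial map. The substitution $t_0\mapsto w$ gives a left inverse of $\iota$. Substituting $t_1\mapsto w$ in $g_0=g_1$ shows that every $g\in H(K)$ lies in the image of $\iota$. This proves (b).

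Given a cocycle $z$, let $g\in\Gamma^0(K)$ be its image under $t_1\mapsto w$. Substituting $t_2\mapsto w$ in the cocycle identity gives $zg_1=g_0$. This proves (a).

**The trees.** If $K$ is not a simplex, it has nonadjacent vertices $u,v$. Let $K_1$, $K_2$ and $K_0$ be the full subcomplexes obtained by deleting $u$, deleting $v$, and deleting both. They are flag, $K_1$ and $K_2$ are nonempty, and $K=K_1\cup K_2$. The presentations based at $t_0$ give
$$\Gamma^n(K)=\Gamma^n(K_1)*_{\Gamma^n(K_0)}\Gamma^n(K_2).$$

Let $T^n$ be the Bass–Serre tree [Se], with base edge $e$ and endpoints $o_1,o_2$. Functions $[m]\to[n]$ functorially induce equivariant graph maps $T^m\to T^n$ preserving $e,o_1,o_2$. We use the same subscript notation for these maps. An injective function has a left inverse, so it induces an injective, hence isometric, map of trees.

**Proof of (a).** Let $z$ be a cocycle. The geodesic $[o_1,zo_1]$ in $T^1$ has even length; let $y$ be its middle vertex. In $T^2$, the vertices
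$$o_1,\qquad z_{01}o_1,\qquad z_{02}o_1=z_{01}z_{12}o_1$$
have all three pairwise distances equal to the length of this geodesic. In a tree, the three midpoints of an equidistant triple coincide. Thus
$$y_{01}=y_{02}=z_{01}y_{12}.$$

Let $x\in T^0$ be the image of $y$ under $[1]\to[0]$. Applying $(0,1,2)\mapsto(0,1,0)$ to $y_{01}=y_{02}$ gives $y=x_0$. Applying $(0,1,2)\mapsto(0,1,1)$ to $y_{01}=z_{01}y_{12}$ gives $y=zx_1$. Hence $x_0=zx_1$.

Write $x=go_i$ with $g\in\Gamma^0(K)$ and $i\in\{1,2\}$. Then $g_0^{-1}zg_1$ is a cocycle fixing $o_i$, so it is a cocycle for $K_i$. By induction it equals $h_0h_1^{-1}$ for some $h\in\Gamma^0(K_i)$. Therefore $z=(gh)_0(gh)_1^{-1}$.

**Proof of (b).** Let $T'=\{x\in T^0:x_0=x_1\}$. As the equalizer of two isometric embeddings of trees, $T'$ is a subtree. It contains $e$ and is $H(K)$-invariant. An edge $ge$ lies in $T'$ exactly when the cocycle $g_0^{-1}g_1$ lies in $\Gamma^1(K_0)$.

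*Case 1: $K_0\neq\emptyset$.* Let $ge$ be an edge of $T'$. By (a) for $K_0$, we have $g_0^{-1}g_1=h_0h_1^{-1}$ with $h\in\Gamma^0(K_0)$. Then $gh\in H(K)$ and $ghe=ge$. So $e$ is a fundamental domain for $H(K)$ acting on $T'$. The stabilizers of $o_1,o_2,e$ are $H(K_1),H(K_2),H(K_0)$. By Bass–Serre theory and induction,
$$H(K)=H(K_1)*_{H(K_0)}H(K_2)\cong\Gamma(K_1)*_{\Gamma(K_0)}\Gamma(K_2).$$
The presentations based at a vertex of $K_0$ identify the last group with $\Gamma(K)$, compatibly with $\iota$.

*Case 2: $K_0=\emptyset$.* Now $K$ consists of the two points $u,v$. The group $\Gamma^0(K)$ is free on $a=t_0^{-1}u$ and $b=t_0^{-1}v$, and $\iota$ maps $\Gamma(K)\cong\mathbb Z$ isomorphically onto $\langle a^{-1}b\rangle$.

The group $\Gamma^1(\emptyset)$ is infinite cyclic on $\tau=t_0^{-1}t_1$. The group $\Gamma^2(\emptyset)$ is free nilpotent of class $q-1$ on $\tau_{01},\tau_{12}$. So $\tau^k$ is a cocycle exactly when
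$$\tau_{01}^k\tau_{12}^k=(\tau_{01}\tau_{12})^k.$$
Since $q\ge3$, we may pass to the free nilpotent group of class $2$, where this equation forces $k(k-1)/2=0$. Thus the only cocycles in $\Gamma^1(\emptyset)$ are $1$ and $\tau$.

Write $g\in H(K)$ as an alternating product of nonzero powers of $a$ and $b$. For each initial product $g'$ of these syllables, the edge $g'e$ lies on the geodesic from $e$ to $ge$, and hence in $T'$. So $(g'_0)^{-1}g'_1\in\{1,\tau\}$.

The exponent sum of $t_1$ is a homomorphism $\Gamma^1(K)\to\mathbb Z$. It sends $\tau$ to $1$, and it sends $(g_0')^{-1}g_1'$ to minus the total exponent of $g'$ in $a,b$. Hence every $g'$ has total exponent $0$ or $-1$, and $g$ has total exponent $0$. The syllable exponents of $g$ must therefore be $-1,1,\dots,-1,1$. So $g\in\langle a^{-1}b\rangle$. ∎

Case 2 is the only place where $q\ge3$ is used. For $q=2$, every $\tau^k$ is a cocycle.

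### 4.2 Proof of Theorem C

The amalgam below is in the spirit of the mitosis construction of Baumslag, Dyer and Heller [BDH].

Let $G$ be algebraically closed. Barycentric subdivisions are flag. By simplicial approximation and Whitehead's theorem, it therefore suffices to show that every simplicial map $f:K\to\Delta_q(G)$ from a finite nonempty flag complex is null-homotopic.

Put $N=\Gamma^0(K)$ and $a_v=t_0^{-1}v\in N$. For $\sigma\in K$, the subgroup $N_\sigma=\langle a_v:v\in\sigma\rangle$ has class $<q$. Let $N'$ be a second copy of $N$, with corresponding elements $a'_v$ and subgroups $N'_\sigma$. By Proposition 4.1, both
$$(f_*,\iota):\Gamma(K)\to G\times N\qquad\text{and}\qquad\iota:\Gamma(K)\to N'$$
are injective. Hence the amalgam
$$\widehat G=(G\times N)*_{\Gamma(K)}N'$$
contains $G=G\times1$.

Put $b(v)=(f(v),a_v)$. In $\widehat G$ we have $b(u)^{-1}b(v)=(a'_u)^{-1}a'_v$ for all vertices $u,v$. So $c=b(v)(a'_v)^{-1}$ does not depend on $v$. For every $\sigma\in K$,
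$$f(\sigma)\cup b(\sigma)\quad\text{and}\quad b(\sigma)\cup\{c\}\quad\text{are simplices of }\Delta_q(\widehat G).\tag{2}$$
Indeed, if $f(\sigma)\subset gH$ with $H$ of class $<q$, then the first set lies in $gH\times N_\sigma$. The second lies in $cN'_\sigma$.

Condition (2) says that finitely many $q$-fold commutators vanish. It is a finite system of equations over $G$ in the unknowns $b(v)$ and $c$, so it has a solution in $G$. For this solution, $f$ is contiguous to $b$ in $\Delta_q(G)$, and $b$ is contiguous to a constant map. Thus $E(q,G)$ is contractible.

Every group embeds in a nontrivial algebraically closed group, which can be taken countable if the given group is countable [Sc]. Nontrivial algebraically closed groups are simple [N]. This gives the second assertion. ∎

## 5. Finite groups

### 5.1 A connectivity criterion

**Lemma 5.1.** *For each $n\ge 0$ there is an integer $N$ with the following property. Let $\Delta$ be a nonempty simplicial complex. Suppose that for every simplicial map $f_0:K\to\Delta$, where $K$ has dimension $\le n$ and at most $N$ vertices, there is a sequence $f_0,f_1,f_2,f_3$ of successively contiguous maps with $f_3$ constant. Then $\Delta$ is $n$-connected.*

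*Proof.* Put $N_0=1$, $N_k=4(k+1)N_{k-1}+1$, and $N=N_{n+1}$. Let $\Sigma$ be the $(n+1)$-skeleton of the full simplex on the vertices of $\Delta$. By induction over skeleta, we triangulate each $k$-simplex $\sigma$ of $\Sigma$ with at most $N_k$ vertices and map it simplicially to $\Delta$.

If $\sigma\in\Delta$, leave it undivided and use the inclusion. Otherwise, its boundary has already been triangulated with at most $(k+1)N_{k-1}$ vertices and mapped by some $f_0$. Triangulate $\sigma$ as a collar $\partial\sigma\times[0,3]$, with the standard prism triangulations, together with a cone on the inner boundary. Map the four layers by $f_0,\dots,f_3$, and the cone by the constant $f_3$.

The inclusion of the $n$-skeleton of $\Delta$ into $\Delta$ now factors through the $n$-connected space $\Sigma$. Hence $\Delta$ is $n$-connected. ∎

### 5.2 Central powers

Let $P$ be a finite nilpotent group of class $q\ge2$. Write $U=P/\gamma_2P$ and $Z=\gamma_qP$ additively, and let $\omega:U^{\otimes q}\to Z$ be the commutator form. The $m$-th *central power* of $P$ is
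$$P^{\circ m}=P^m\big/\{(z_1,\dots,z_m)\in Z^m:\textstyle\sum z_j=0\}.$$
It contains $P$ and has class $q$. Its abelianization is $U^m$, and its commutator form is the sum of the forms of the factors.

For a finite nonempty set $S$, let $I(S)\subset\mathbb Z[S]$ be the subgroup of elements with coefficient sum zero. A function $f:S\to U$ induces a homomorphism $I(S)\to U$, and hence a pullback $f^*\omega\in\operatorname{Hom}(I(S)^{\otimes q},Z)$. Adding a constant to $f$ does not change $f^*\omega$. For $f=(f^1,\dots,f^m):S\to U^m$, put $f^*\omega=\sum_j(f^j)^*\omega$.

A function $S\to P^{\circ m}$ has a simplex of $\Delta_q(P^{\circ m})$ as its image exactly when its projection $f:S\to U^m$ satisfies $f^*\omega=0$. We therefore specify maps to $P^{\circ m}$ by their projections, and choose lifts arbitrarily.

Let $A(S)$ be the subgroup of $\operatorname{Hom}(I(S)^{\otimes q},Z)$ generated by all pullbacks of $\omega$. It is finite and contravariant in $S$. The groups $A_k=A([k])$ form a simplicial abelian group $A$.

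**Proposition 5.2.** *If $\pi_iA=0$ for $i\le n+1$, then $E(q,P^{\circ m})$ is $n$-connected for all sufficiently large $m$.*

*Proof.* Take $N$ from Lemma 5.1. By finiteness there is an $r$ such that, whenever $|S|\le N+1$, every element of $A(S)$ has the form $h^*\omega$ with $h:S\to U^r$. Put $e=|Z|$, and let $m\ge r+e|U|^N$.

Let $f_0:K\to\Delta_q(P^{\circ m})$ be simplicial, where $\dim K\le n$ and $K$ has a nonempty vertex set $S$ with $|S|\le N$.

*Step 1: clearing coordinates.* There are at most $|U|^N$ functions $S\to U$. Sort the $m$ coordinates of $f_0$ into blocks of $e$ equal functions, leaving fewer than $e|U|^N$ coordinates over. Let $f_1$ be obtained by replacing every coordinate in a block by zero.

To see that $f_0$ and $f_1$ are contiguous, fix $\sigma\in K$ and combine their restrictions into a function $F$ on $\sigma\times\{0,1\}$. Each block contributes $e$ equal terms to $F^*\omega$, hence zero. The same is true for $(f_0|_\sigma)^*\omega$. The remaining coordinates of $F$ factor through the projection to $\sigma$. So $F^*\omega$ is the pullback of $(f_0|_\sigma)^*\omega=0$.

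After reordering coordinates, $f_1=(g,0)$ with $g:S\to U^{m-r}$.

*Step 2: coning off.* Add a vertex $t$, put $S^+=S\cup\{t\}$, and set $g(t)=0$. Order $S^+$, so that subcomplexes of the full simplex $\Delta^{S^+}$ become simplicial sets. Let
$$Y=(K*t)\cup\Delta^S.$$
The element $-g^*\omega\in A(S^+)$ defines a map $K*t\to A$ that vanishes on $K$. It therefore glues with the zero map on $\Delta^S$ to give a map $Y\to A$.

This map factors through $Y/\Delta^S$, which has dimension at most $n+1$. So it is null-homotopic. Since $A$ is a Kan complex, the map extends over $\Delta^{S^+}$. Write the resulting element of $A(S^+)$ as $h^*\omega$ with $h:S^+\to U^r$. Then
$$(h|_S)^*\omega=0,\qquad \big((g,h)|_{\sigma\cup\{t\}}\big)^*\omega=0\quad\text{for all }\sigma\in K.\tag{3}$$
By adding a constant to $h$, arrange that $h(s_0)=0$ for some $s_0\in S$.

Put $f_2=(g,h)|_S$. For $\sigma\in K$, combine $f_1$ and $f_2$ into a function on $\sigma\times\{0,1\}$. Its first $m-r$ coordinates factor through $g|_\sigma$. Its last $r$ coordinates factor through $h|_S$, via $(v,0)\mapsto s_0$ and $(v,1)\mapsto v$. Both pullbacks of $\omega$ vanish, so $f_1$ and $f_2$ are contiguous.

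By (3), $f_2$ is contiguous to the constant map with value $(g,h)(t)$. Lemma 5.1 now applies. ∎

### 5.3 Proof of Theorem D(1)

Take $P=UT_{q+1}(\mathbb F_p)$. Then $U=\mathbb F_p^q$ records the superdiagonal, and $Z=\mathbb F_p$ is the upper right entry. Let $\theta$ be the Dynkin operator on $q$-fold tensors,
$$\theta(x_1\otimes\dots\otimes x_q)=[x_1,\dots,x_q],$$
where brackets are expanded in the tensor algebra.

The corner entry of a product of superdiagonal matrices $x_1\cdots x_q$ is $\xi_1(x_1)\cdots\xi_q(x_q)$, where the $\xi_i$ are the coordinates on $U$. So (1) gives
$$\omega=(\xi_1\otimes\dots\otimes\xi_q)\circ\theta .$$
Let $M$ be the simplicial vector space $M_k=\operatorname{Hom}(I([k]),\mathbb F_p)$. The coordinates of a function $[k]\to U$ give arbitrary elements of $M_k$. Hence $A$ is the image of the dual operator $\theta^*$ on the degreewise tensor power $M^{\otimes q}$.

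The Dynkin–Specht–Wever identity says that $\theta^2=q\theta$. Since $p\nmid q$, the operator $\theta^*/q$ is an idempotent with image $A$. So $\pi_*A$ is the image of $\theta^*$ on $\pi_*(M^{\otimes q})$.

Now $M$ is the nerve of the group $\mathbb F_p$. By the Eilenberg–Zilber and Künneth theorems, $\pi_*(M^{\otimes q})$ is one copy of $\mathbb F_p$ in degree $q$, and permutations of the factors act on it by their sign. Expanding the brackets gives
$$\theta=(1-c_q)\cdots(1-c_3)(1-c_2),$$
where $c_j$ cyclically permutes the first $j$ factors. Since $q\ge3$ and $c_3$ is even, $\theta^*$ acts as zero on homotopy. Thus $\pi_*A=0$, and Proposition 5.2 applies for every $n$. ∎

For $q=2$, these central powers are extraspecial groups of the kind studied in [O1, O3], and the factor $1-c_3$ is absent.

### 5.4 Proof of Theorem D(2)

Let $R$ be the free associative $\mathbb Z/9$-algebra on $X_1,X_2,X_3$, truncated above degree $3$. Let $P_0$ be the group generated by the three elements $1+X_i$. Define a linear map $\lambda:R_3\to\mathbb Z/9$ by
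$$\lambda(X_1X_2X_3)=-2,\qquad\lambda(X_1X_3X_2)=-1,$$
and by $\lambda=0$ on all other monomials. Let $P$ be the quotient of $P_0$ by the central subgroup $\gamma_3P_0\cap(1+\ker\lambda)$. Let $a,b,c\in U$ be the images of the generators.

By (1), $P$ is a finite $3$-group of class $3$ with $Z=\mathbb Z/9$ and
$$\omega(a,b,c)=-2,\qquad\omega(b,c,a)=\omega(c,a,b)=1.$$
The form $\omega$ is alternating in its first two arguments, and it vanishes on triples of generators with a repetition. Since $\omega(a,b+c,b+c)=-3\ne0$, neither $P$ nor any $P^{\circ m}$ is $2$-Engel.

We have $A_0=A_1=0$. Let $e_1,e_2$ be the basis of $I([2])$ given by differences of consecutive vertices. An element $\alpha\in A_2$ is determined by the pair
$$\big(\alpha(e_1,e_2,e_1),\ \alpha(e_1,e_2,e_2)\big).$$
Modulo $3$, $\omega$ is the determinant form, so both entries are divisible by $3$. Thus $A_2\subset(3\mathbb Z/9)^2$.

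Let $(x,y,z)$ be a cyclic permutation of $(a,b,c)$. Pull $\omega$ back along the function $[3]\to U$ with values $0,\ x,\ x+y,\ x+y+z$. The faces $d_0$ and $d_3$ of this element of $A_3$ vanish, and the other two are
$$d_1=\big(\omega(y,z,x)-\omega(z,x,y),\ 0\big),\qquad d_2=\big(0,\ \omega(x,y,z)-\omega(z,x,y)\big).$$
The boundary $-d_1+d_2$ is $(0,-3)$ for $(x,y,z)=(a,b,c)$, and it is $(3,0)$ for $(x,y,z)=(c,a,b)$. These boundaries generate $A_2$, so $\pi_iA=0$ for $i\le2$. By Proposition 5.2, $E(3,P^{\circ m})$ is simply connected for large $m$. ∎

### 5.5 Proof of Theorem D(3)

Suppose $E(q,G)$ is simply connected. Then $G(q)\to G$ is an isomorphism. So any function from $G$ to a group that is a homomorphism on each subgroup of class $<q$ is a homomorphism.

For a prime $p$, the function sending each element to its $p$-part is a homomorphism on every nilpotent subgroup. It is therefore an endomorphism of $G$. Its image is the set of all $p$-elements, which is consequently a subgroup. So every Sylow subgroup is normal, and $G$ is nilpotent.

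Now suppose $E(q,G)$ is contractible. A Sylow $p$-subgroup $P$ acts by left translation on the finite poset of cosets of subgroups of class $<q$. This poset has Euler characteristic $1$. The fixed subposet therefore has Euler characteristic congruent to $1$ modulo $p$, and is nonempty. If $gH$ is a fixed coset, then $P\le gHg^{-1}$, so $P$ has class $<q$. Since $G$ is the direct product of its Sylow subgroups, it has class $<q$. ∎

## References

[ACT] A. Adem, F. R. Cohen, E. Torres-Giese, *Commuting elements, simplicial spaces and filtrations of classifying spaces*, Math. Proc. Cambridge Philos. Soc. 152 (2012).

[AGV] O. Antolín-Camarena, S. Gritschacher, B. Villarreal, *Higher generation by abelian subgroups in Lie groups*, Transform. Groups 28 (2023).

[AH] H. Abels, S. Holz, *Higher generation by subgroups*, J. Algebra 160 (1993).

[AV] O. Antolín-Camarena, B. Villarreal, *The complex of affinely commutative sets*, arXiv:1906.07205.

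[BB] M. Bestvina, N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997).

[BDH] G. Baumslag, E. Dyer, A. Heller, *The topology of discrete groups*, J. Pure Appl. Algebra 16 (1980).

[CM] D. J. Collins, C. F. Miller III, *The word problem in groups of cohomological dimension 2*, in Groups St Andrews 1997 in Bath, I, LMS Lecture Note Ser. 260 (1999).

[D] M. W. Davis, *Groups generated by reflections and aspherical manifolds not covered by Euclidean space*, Ann. of Math. 117 (1983).

[Gr] E. R. Green, *Graph products of groups*, PhD thesis, University of Leeds, 1990.

[GV] S. Gritschacher, B. Villarreal, *On families of nilpotent subgroups and associated coset posets*, arXiv:2104.06869.

[Hi] G. Higman, *Subgroups of finitely presented groups*, Proc. Roy. Soc. London Ser. A 262 (1961).

[N] B. H. Neumann, *A note on algebraically closed groups*, J. London Math. Soc. 27 (1952).

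[O1] C. Okay, *Homotopy colimits of classifying spaces of abelian subgroups of a finite group*, Algebr. Geom. Topol. 14 (2014); arXiv:1307.2950.

[O2] C. Okay, *Colimits of abelian groups*, arXiv:1404.3781.

[O3] C. Okay, *Spherical posets from commuting elements*, arXiv:1608.01685.

[Sc] W. R. Scott, *Algebraically closed groups*, Proc. Amer. Math. Soc. 2 (1951).

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[Sv] H. Servatius, *Automorphisms of graph groups*, J. Algebra 126 (1989).
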